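\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\Xh}{\widehat{X}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm-nl}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{Linear Syzygies of K3 Surfaces of Odd Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
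We identify every linear syzygy space of a K3 surface of odd genus and Picard rank one with the dual of the space of sections of a line bundle on a variety of secant planes. The last syzygy space is computed by a symmetric power on the Mukai dual surface. This solves the problem of extending Kemeny's structure theorem to odd genus.
\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}
This paper gives a geometric description of the linear syzygies of K3 surfaces of odd genus. Let $X$ be a complex K3 surface whose Picard group is generated by an ample line bundle $L$ with $(L)^2=2g-2$, and put $V:=\HH^0(X,L)$. The Koszul group $K_{p,q}(X,L)$ is the homology of
$$\bigwedge^{p+1}V\otimes \HH^0(L^{q-1})\xrightarrow{\ \delta\ }\bigwedge^{p}V\otimes \HH^0(L^{q})\xrightarrow{\ \delta\ }\bigwedge^{p-1}V\otimes \HH^0(L^{q+1}).$$
Voisin's work on Green's Conjecture \cite{V1}, \cite{V2} determines the dimensions of all these groups. In particular, the space $K_{p,1}(X,L)$ of linear syzygies is nonzero exactly for $1\leq p\leq \lfloor g/2\rfloor-1$. One would like to know the spaces themselves.\medskip

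For $g=2k$, Kemeny proved that the last one is $K_{k-1,1}(X,L)\simeq \Sym^{k-2}\HH^0(E)$, where $E$ is the rigid Lazarsfeld--Mukai bundle of rank two \cite[Thm.\ 0.2]{K2}. The corresponding Veronese variety of syzygies had been found by von Bothmer \cite{vB}. In odd genus there is no such rigid bundle, and it is pointed out in \cite{K2} that not even a conjectural analogue was known. Rathmann \cite{R} singled out a projective bundle over a second K3 surface as the natural replacement for $\PP(\HH^0(E))$. Kemeny \cite{K3} showed that the linear syzygies of a general canonical curve are spanned by those of minimal rank, which provides generators but does not describe the relations among them.\medskip

We give the answer in odd genus, for the whole linear strand. Let $L^{[m]}$ be the tautological bundle on the Hilbert scheme $X^{[m]}$ and set $N_m:=\det L^{[m]}$. Let
$$\Sigma_m\subseteq X^{[m]}$$
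be the subscheme defined by the maximal minors of $V\otimes\cO\to L^{[m]}$. Its points are the subschemes of length $m$ which span at most an $(m-2)$-plane in $\PP^g$.

For $g=2k+1$, let $\Xh$ be the \emph{Mukai dual} of $X$, that is, the K3 surface parametrizing stable bundles $E$ of rank two with $\det E=L$ and $c_2(E)=k+2$. The spaces $\HH^0(E)$ form a twisted vector bundle $\cW$ of rank $k+2$ on $\Xh$. We normalize it by requiring the universal bundle to have determinant $L$. Then $\cW$ is defined up to sign, so tensor constructions of even degree in $\cW$ are ordinary vector bundles.

\begin{thm-nl}
Assume $g=2k+1\geq 5$. For every $1\leq p\leq k-1$ there is an isomorphism, natural up to a scalar,
$$K_{p,1}(X,L)^{\vee}\simeq \HH^0(\Sigma_{g-p},N_{g-p}).$$
For the last linear syzygy space this reads
$$K_{k-1,1}(X,L)^{\vee}\simeq \HH^0\big(\Xh,\ \Sym^{k-2}\cW^{\vee}\otimes\det\cW^{\vee}\big),$$
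and the bundle on the right has no higher cohomology.
\end{thm-nl}

For instance, if $g=5$ then $\Xh$ is the double cover of the net of quadrics containing $X$, and $\det \cW^{\vee}$ is its polarization of degree two.\medskip

The isomorphism is an explicit restriction map to secant planes. We first prove the analogous statement on a general curve $C\in|L|$. A section of $N_m$ on $\Sigma_m$ therefore determines a rational function on $|L|$ with values in Koszul cohomology, and we must show that this function has no poles. The difficulty lies along the divisor of singular curves. We overcome it with a vanishing theorem on the projective bundle $\Sigma_{k+2}\to\Xh$, which follows from the semistability of $\cW$, see Proposition \ref{singular}. We make no claim about the lower syzygy spaces in even genus.\medskip

The universal zero locus and the symmetric powers in Lemma \ref{vanishing} are relative versions of those in \cite{K1}, \cite{K2}. The use of Hilbert schemes and symmetric products to compute Koszul cohomology is due to Voisin \cite{V1}, see also \cite{EL}. Lemma \ref{trace} compares the two projections of a product of symmetric products; Truong \cite[\S 2.4]{T} uses a dual form of this device for paracanonical curves. The stratification in Lemma \ref{geometry} is Markman's \cite{Ma}. For $p=1$ the construction is closely related to the maps to $|I_X(2)|$ considered by O'Grady \cite{OG}.

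\subsection{Preliminaries}
From now on $g=2k+1\geq 5$, and we abbreviate $K_{p,q}:=K_{p,q}(X,L)$. We suppress constant one-dimensional factors such as $\det V$. Our sign convention is
$$\delta(v_1\wedge\dots\wedge v_i\otimes f)=\sum_j(-1)^{i-j}v_1\wedge\dots\widehat{v_j}\dots\wedge v_i\otimes v_jf,$$
so that $\delta$ commutes with the contraction $\iota_\lambda$ by any $\lambda\in V^{\vee}$.

Every $C\in|L|$ is integral. If $\sigma\in V$ is its equation, then $\Vb:=V/\C\sigma=\HH^0(\omega_C)$. Green's Lefschetz and Duality Theorems \cite{G} give
$$K_{p,q}\simeq K_{p,q}(C,\omega_C),\qquad K_{p,q}^{\vee}\simeq K_{g-2-p,3-q},$$
where the first map is restriction. Smooth curves in $|L|$ have gonality $k+2$ by \cite{L}, so \cite{V2} and \cite{HR} give $K_{p,1}=0$ for $p\geq k$. The linear part of the differential in a minimal free resolution is given by contraction \cite[Ch.\ 7]{E}, and no minimal generator is sent to zero. Applied to the canonical ring of $C$, this shows:
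\begin{equation}\label{socle}
\text{if $p\geq k$, $c\in K_{p+1,2}$ and $\iota_\lambda c=0$ for all $\lambda\in\Vb^{\vee}$, then $c=0$.}
\end{equation}

Let $0\to F_1\to F_2\to F_3\to 0$ be an exact sequence on a smooth variety, with $F_1,F_2$ locally free. We have the complex \cite{W}
\begin{equation}\label{wedge}
0\to\Sym^aF_1\to\dots\to\bigwedge^{a-1}F_2\otimes F_1\to\bigwedge^aF_2\to\bigwedge^aF_3\to0 .
\end{equation}
Suppose $F_3$ is locally free outside a closed subset of codimension $e$. By the Acyclicity Lemma, \eqref{wedge} is exact if $e\geq a$. Counting depths, $\bigwedge^aF_3$ is torsion-free if $e\geq a+1$ and reflexive if $e\geq a+2$.\medskip

If $C\in|L|$ is smooth, then $N_d$ restricts to the canonical bundle of the symmetric product $C_d\subseteq X^{[d]}$. Taking invariants in the K\"unneth formula on $C^d$ gives
$$\HH^0(C_d,N_d)=\bigwedge^d\Vb,\qquad \HH^1(C_d,N_d)=\bigwedge^{d-1}\Vb,\qquad \HH^1(C_d,\cO)=\Vb^{\vee},$$
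and the cup product $\HH^0(N_d)\otimes\HH^1(\cO)\to\HH^1(N_d)$ is contraction. Moreover, by \cite[Lemma 1.1]{EL},
\begin{equation}\label{voisin}
K_{d-1,2}\simeq\mathrm{Coker}\big(\HH^0(C_d,N_d)\otimes \Vb\to\HH^0(C_d,N_d\otimes L^{[d]})\big).
\end{equation}

The Mukai vector of a sheaf $F$ on a K3 surface is $v(F)=(\rk F,\,c_1(F),\,\ch_2(F)+\rk F)$, and $(r,c,s)^2=c^2-2rs$. The moduli space of stable sheaves on $X$ with Mukai vector $v=(r,L,s)$, $r>0$, is empty if $v^2<-2$. Otherwise it is smooth and irreducible of dimension $v^2+2$, see \cite{Mu} and \cite[Thm.\ 8.1]{Y}.

\section{The proof}
Throughout, $k+2\leq m\leq g-1$. By duality, we need an isomorphism
$$\theta_m:K_{m-2,2}\to\HH^0(\Sigma_m,N_m).$$
Let $c\in\bigwedge^{m-2}V\otimes\HH^0(L^2)$ be a Koszul cycle. As $L$ is globally generated, the Koszul complex
$$\bigwedge^mV\otimes\cO^{[m]}\xrightarrow{\delta}\bigwedge^{m-1}V\otimes L^{[m]}\xrightarrow{\delta}\bigwedge^{m-2}V\otimes(L^2)^{[m]}\xrightarrow{\delta}\cdots$$
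of bundles on $X^{[m]}$ is exact. So locally $c=\delta b$ for a section $b$ of $\bigwedge^{m-1}V\otimes L^{[m]}$. Let $w:\bigwedge^{m-1}V\otimes L^{[m]}\to N_m$ be evaluation followed by the wedge product, and define
$$\theta_m(c):=w(b)|_{\Sigma_m}.$$

\begin{lem}\label{theta}
The map $\theta_m$ is well defined. Further, let $x\in X$, and regard $x$ as an element of $V^\vee$ by trivializing $L|_x$. On the open subscheme of $\Sigma_m$ where $x\notin Z$, the morphism $Z\mapsto Z\sqcup x$ to $\Sigma_{m+1}$ pulls $\theta_{m+1}(c)$ back to $\theta_m(\iota_xc)$, for any $c\in K_{m-1,2}$.
\end{lem}
\begin{proof}
By definition, $\bigwedge^mV\to N_m$ vanishes on $\Sigma_m$. For a local section $f$ of $\cO^{[m]}$ we have
$$w\delta(v_1\wedge\dots\wedge v_m\otimes f)=\sum_jv_1\wedge\dots\wedge fv_j\wedge\dots\wedge v_m=\mathrm{Tr}(f)\,v_1\wedge\dots\wedge v_m,$$
so $w(b)|_{\Sigma_m}$ does not depend on the choice of $b$. If $c$ is a boundary, we may take $b\in\bigwedge^{m-1}V\otimes V$, and then $w(b)$ vanishes on $\Sigma_m$.

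For the second statement, $L^{[m+1]}$ pulls back to $\cO\oplus L^{[m]}$. Write a local solution of $\delta b=c$ accordingly as $b=b_x+b_Z$. On $\Sigma_m$, the image of $\alpha\in\bigwedge^mV$ in $\bigwedge^m(\cO\oplus L^{[m]})$ is $1\wedge\iota_x\alpha$. Hence $w(b_x)=0$ and $w(b_Z)=1\wedge w(\iota_xb_Z)$. Finally $\delta(\iota_xb_Z)=\iota_xc$.
\end{proof}

\begin{rem}
Evaluating $\theta_m$ at $Z\in\Sigma_m$ gives a syzygy $\gamma_Z\in K_{p,1}$, where $p=g-m$. If $\lambda\in V^\vee$ annihilates $\HH^0(L\otimes I_Z)$, it extends to a functional on $\HH^0(L|_Z)$, and then $w(\iota_\lambda\alpha\otimes e)=\pm\lambda(e)\,\alpha=0$ at $Z$ for $\alpha\in\bigwedge^mV$. By the self-duality of the resolution, $\iota_\lambda\gamma_Z=0$. Thus, for $p\geq 2$, the syzygy $\gamma_Z$ involves only the linear forms vanishing on $Z$, of which there are $p+2$ for general $Z$. Injectivity of $\theta_m$ says that these syzygies span $K_{p,1}$. Surjectivity says that $Z\mapsto[\gamma_Z]$ is given by a complete linear system.
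\end{rem}

For any $C\in|L|$ we set $C^1_m:=\Sigma_m\cap C^{[m]}$, as a scheme. For smooth $C$ this is the usual scheme of divisors moving in a pencil. These are the fibres over $|L|$ of the incidence scheme
$$\cT_m:=\{(Z,C)\in\Sigma_m\times|L|\ :\ Z\subseteq C\}.$$

\begin{lem}\label{geometry}
The schemes $\Sigma_m$ and $\cT_m$ are integral, and $\Sigma_m$ is smooth where $h^1(L\otimes I_Z)=1$. This condition holds everywhere if $m=k+2$. For $C$ outside a subset of codimension at least two in $|L|$, we have $\dim C^1_m=2m-1-g$.
\end{lem}
\begin{proof}
Put $n=g+1-m$. Let $F=L\otimes I_Z$ have $h^1(F)=j$, so that $h^0(F)=n+j$. Form the universal extension
$$0\to\cO_X^{\oplus j}\to E\to F\to0 .$$
If $E$ were not $\mu$-stable, it would have a $\mu$-stable quotient $Q$ of slope at most zero. As $\Hom(F,Q)=0$, the map $\cO_X^{\oplus j}\to Q$ would be nonzero, forcing $Q\simeq\cO_X$. This contradicts the universality of the extension. Thus $E$ is stable, with $v(E)=(j+1,L,n+j-1)$, $h^1(E)=h^2(E)=0$ and $h^0(E)=n+2j$. The scheme $Z$ is determined by $E$ and a $j$-dimensional subspace of $\HH^0(E)$. So the locus of such $Z$ has dimension at most
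$$v(E)^2+2+j(n+j)=2m-j(n+j).$$
If $m=k+2$ and $j\geq2$, then $v(E)^2<-2$ and the locus is empty.

Take $j=1$. Any nonzero section of a stable sheaf of rank two and determinant $L$ has torsion-free cokernel. Hence our locus is the image of a projective bundle over an open subset of a moduli space, and is irreducible. Let $e\in\Ext^1(F,\cO_X)=\HH^1(F)^\vee$ be the extension class. The differentials of the equations of $\Sigma_m$ at $Z$ span the image of the Petri map
$$\HH^0(F)\to\Ext^1(F,F)\simeq T_Z^{\vee}X^{[m]},\qquad t\mapsto t\circ e .$$
If $t\circ e=0$, then $t$ extends to a map $E\to F$. But $\Hom(E,F)$ is spanned by the projection, since $E$ is simple and $\Ext^1(E,\cO_X)=0$. So $t=0$, and $\Sigma_m$ is smooth of codimension $n+1$ at $Z$. It follows that the determinantal scheme $\Sigma_m$ has the expected codimension. It is therefore Cohen--Macaulay, and it is integral because the strata with $j\geq2$ have smaller dimension.

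The pairs $Z\subseteq C$ with $h^1(L\otimes I_Z)=j$ form a set of dimension at most $2m-1-(j-1)(n+j)$. So the relative Hilbert scheme in $X^{[m]}\times|L|$, which is the zero scheme of a section of $L^{[m]}\boxtimes\cO(1)$, is a local complete intersection of dimension $g+m$. Inside it, $\cT_m$ is the degeneracy locus of $(V\otimes \cO)/\cO(-1)\to L^{[m]}$ and has the expected dimension $2m-1$. Thus $\cT_m$ is Cohen--Macaulay. The stratum $j=1$ is dense, and is a projective bundle over a smooth irreducible variety, so $\cT_m$ is integral. It dominates $|L|$ because smooth curves in $|L|$ carry a $g^1_{k+2}$. The last claim follows from irreducibility.
\end{proof}

We next study a general curve $C\in|L|$, which is smooth. Put $r:=g-m$, so that $1\leq r\leq k-1$ and $m\geq r+3$. For $d\leq m$, let $\mathcal D\subseteq C\times C_d$ be the universal divisor, and define sheaves on $C_d$ by
$$\cR_d:=\mathrm{R}^1\mathrm{pr}_{2*}\cO(\mathcal D),\qquad \cM_d:=\mathrm{Ker}\big(\Vb\otimes\cO\to L^{[d]}\big).$$
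We have $\mathrm{pr}_{2*}\cO(\mathcal D)=\cO$ and an exact sequence
$$0\to (L^{[d]})^{\vee}\to\Vb^{\vee}\otimes\cO\to\cR_d\to0 .$$
The sheaf $\cR_d$ is locally free away from the divisors which move in a pencil. This locus is empty for $d\leq k+1$ and has codimension $g+1-d$ otherwise. Hence the complex \eqref{wedge} resolves $\bigwedge^a\cR_d$ in the four cases
\begin{equation}\label{cases}
(a,d)=(r,m),\quad(r,m-1),\quad(m,r),\quad(m,r-1).
\end{equation}
In addition, $\bigwedge^r\cR_m$ is torsion-free and $\bigwedge^r\cR_{m-1}$ is reflexive. Writing $I$ for the ideal of $C^1_m$ in $C_m$, we obtain
$$\bigwedge^r\cR_m\simeq N_m\otimes I,\qquad\bigwedge^r\cR_{m-1}\simeq N_{m-1}\otimes\cM_{m-1},$$
as quotients of $\bigwedge^r\Vb^{\vee}\otimes\cO\simeq\bigwedge^m\Vb\otimes\cO$.

Let $\phi:C\times C_{m-1}\to C_{m-1}$ be the projection and $\psi:C\times C_{m-1}\to C_m$ the addition map. The inclusion $\cO_C(D)\subseteq\cO_C(D+x)$ induces a map
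$$\epsilon:\phi^*\bigwedge^r\cR_{m-1}\to\psi^*\bigwedge^r\cR_m$$
of quotients of $\bigwedge^m\Vb\otimes\cO$. Up to sign, $\epsilon$ is induced by the evaluation map from $\phi^*\cM_{m-1}$ to the line bundle $\mathrm{Ker}(\psi^*L^{[m]}\to\phi^*L^{[m-1]})$, as one sees by expanding a determinant along the row of $x$. Pulling back by $\phi$, applying $\epsilon$ and taking the trace along the finite flat map $\psi$, we obtain
$$\tau:\HH^1(C_{m-1},N_{m-1}\otimes\cM_{m-1})\to\HH^1(C_m,N_m\otimes I).$$

\begin{lem}\label{trace}
The map $\tau$ is an isomorphism.
\end{lem}
\begin{proof}
Fix a cover of $C$ by two affine open sets. On $C^a\times C^d$, consider the line bundle $\cO(\sum_{i,j}\Delta_{ij})$, where $\Delta_{ij}$ is the divisor on which the $i$-th point of $C^a$ equals the $j$-th point of $C^d$. Form its iterated \v{C}ech complex with respect to the chosen cover on every factor. Let $A(a,d)$ be the complex of coinvariants under $\mathfrak S_a\times\mathfrak S_d$, acting with the usual signs. Pulling back under the maps which forget one point, we get chain maps
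$$u:A(a-1,d)\to A(a,d),\qquad u':A(a,d-1)\to A(a,d),$$
and these commute.

Let $P$ be the two-term complex of flat quasi-coherent sheaves on $C^d$ obtained by pushing forward the \v{C}ech complex of $\cO(\mathcal D)$ from $C\times C^d$. The constant function $1$ gives a subcomplex $\cO\subseteq P$, and $P/\cO$ is a complex of flat sheaves quasi-isomorphic to the pullback of $\cR_d[-1]$. By the K\"unneth formula, $A(a,d)$ is the $\mathfrak S_d$-coinvariant part of the \v{C}ech complex of $\Sym^aP$ on $C^d$, and $u$ is induced by the first map in
$$0\to\Sym^{a-1}P\xrightarrow{\ \cdot 1\ }\Sym^aP\to\Sym^a(P/\cO)\to0 .$$
In the cases \eqref{cases}, the last complex is quasi-isomorphic to the pullback of $(\bigwedge^a\cR_d)[-a]$. So $u$ is injective, and its cokernel has $i$-th cohomology $\HH^{i-a}(C_d,\bigwedge^a\cR_d)$. The same holds for $u'$, with the roles of $a$ and $d$ exchanged.

Let $T$ be the total complex of the square
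$$\begin{array}{ccc}
A(r-1,m-1)&\xrightarrow{\ u\ }&A(r,m-1)\\[2pt]
\downarrow{\scriptstyle u'}&&\downarrow{\scriptstyle u'}\\[2pt]
A(r-1,m)&\xrightarrow{\ u\ }&A(r,m),
\end{array}$$
with $A(r,m)$ unshifted. The cokernels of the two vertical maps have cohomology only in degrees at least $m$. Hence $\HH^i(T)=0$ for $i\leq m-2$, and in particular for $i\leq r+1$. On the other hand, $T$ is quasi-isomorphic to the cone of the map induced by $u'$ between the cokernels of the horizontal maps. That map is therefore an isomorphism on $\HH^{r+1}$. It is given by pulling back from $C^{m-1}$ to $C^m$, applying $\epsilon$, and averaging over $\mathfrak S_m$. Thus it is a nonzero multiple of $\tau$.
\end{proof}

\begin{prop}\label{smooth}
For general $C\in|L|$, the map $\theta_m$ followed by restriction gives an isomorphism
$$K_{m-2,2}\xrightarrow{\ \sim\ }\HH^0(C^1_m,N_m).$$
\end{prop}
\begin{proof}
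All sections of $N_m$ on $C_m$ vanish on $C^1_m$. The surjection $\HH^0(N_m)\otimes\HH^1(\cO)\to\HH^1(N_m)$ thus factors through $\HH^1(N_m\otimes I)$, and we have an exact sequence
\begin{equation}\label{boundary}
0\to\HH^0(C^1_m,N_m)\xrightarrow{\ \partial\ }\HH^1(C_m,N_m\otimes I)\to\bigwedge^{m-1}\Vb\to0 .
\end{equation}

We first prove injectivity. Let $c\in\bigwedge^{m-2}\Vb\otimes\HH^0(\omega_C^2)$ be a cycle. Solve $\delta b=c$ locally on $C_{m-1}$, with $b$ in $\bigwedge^{m-1}\Vb\otimes L^{[m-1]}$. The image $s$ of $b$ in $N_{m-1}\otimes L^{[m-1]}$ is independent of $b$, because $\bigwedge^mL^{[m-1]}=0$. At a reduced divisor $z_1+\dots+z_{m-1}$, the component of $s$ at $z_{m-1}$ is the value of $c$ at $(z_1,\dots,z_{m-1})\in C^{m-1}$. Hence $s$ determines $c$, and $s$ lifts to $\HH^0(N_{m-1})\otimes\Vb$ only if $c$ is a boundary. By construction $s$ lifts locally to $N_{m-1}\otimes\Vb$. Taking the obstruction to a global lift therefore defines an injection
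$$o:K_{m-2,2}\hookrightarrow\HH^1(C_{m-1},N_{m-1}\otimes\cM_{m-1}).$$

We claim that $\tau(o(c))=\pm\partial\theta_m(c)$. Cover $C_m$ by open sets $U_i$ and choose $b_i\in\bigwedge^{m-1}\Vb\otimes\Vb\otimes\cO(U_i)$ whose images in $\bigwedge^{m-1}\Vb\otimes L^{[m]}$ solve $\delta b=c$. On $\psi^{-1}U_i$, the image $t_i$ of $b_i$ in $\phi^*N_{m-1}\otimes\Vb$ lifts $\phi^*s$. So $\phi^*o(c)$ is represented by the cocycle $t_i-t_j$. Over a reduced divisor, the trace of $\epsilon(t_i-t_j)$ is, up to a fixed sign, the expansion of the determinant $w(b_i-b_j)$ along its last column. The cocycle $w(b_i)-w(b_j)$ represents $\partial\theta_m(c)$, which proves the claim. Injectivity now follows from Lemma \ref{trace}.

By \eqref{boundary} and Lemma \ref{trace}, it remains to show
$$h^1(N_{m-1}\otimes\cM_{m-1})\leq\dim K_{m-2,2}+\dim\bigwedge^{m-1}\Vb .$$
Since $(\Vb\otimes\cO)/\cM_{m-1}$ is a subsheaf of $L^{[m-1]}$, formula \eqref{voisin} bounds the left side by $\dim K_{m-2,2}$ plus the dimension of the kernel of
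$$\HH^1(N_{m-1})\otimes\Vb\to\HH^1(N_{m-1}\otimes L^{[m-1]}).$$
Compose this with the natural map to $\HH^1(C_{m-2}\times C,N_{m-2}\boxtimes\omega_C^2)$. By the K\"unneth formula and the vanishing of $\HH^1(\omega_C^2)$, the result is a nonzero multiple of
$$\delta:\bigwedge^{m-2}\Vb\otimes\Vb\to\bigwedge^{m-3}\Vb\otimes\HH^0(\omega_C^2).$$
As $m-2\geq k$, we have $K_{m-2,1}=0$. So the kernel of $\delta$ is $\bigwedge^{m-1}\Vb$, as required.
\end{proof}

To reach singular curves we use the dual surface. Let $\Xh$ be the moduli space of stable sheaves with the isotropic Mukai vector $(2,L,k)$. It is a K3 surface of Picard rank one \cite{Mu}. Each $E\in\Xh$ is locally free with $h^1(E)=0$: otherwise its double dual, or its universal extension by copies of $\cO_X$, would be a stable sheaf with $v^2<-2$. Hence $h^0(E)=k+2$.

Universal bundles with determinant identified with $L$ exist \'etale locally on $\Xh$, and isomorphisms between them are unique up to sign. They define a universal bundle $\mathcal E$, twisted by a cocycle with values in $\{\pm1\}$. The Fourier--Mukai functor $\Phi$ with kernel $\mathcal E$ is an equivalence from $D^b(X)$ to the derived category of twisted sheaves on $\Xh$, \cite{C}, and $\cW=\Phi(\cO_X)$. Such twisted sheaves have rational Chern characters, normalized by $\ch(\cW)^2=\ch(\cW\otimes\cW)$, and Riemann--Roch takes its usual form.

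\begin{lem}\label{stable}
The bundle $\cW$ is $\mu$-semistable of negative slope, and $c_1(\cW)^2=k$. In particular $\HH^0(\Xh,\cW^{\otimes2a})=0$ for all $a>0$.
\end{lem}
\begin{proof}
For semistability we repeat an argument of Mukai \cite{Mu}. Since $\Phi$ is an equivalence, $\Ext^1(\cW,\cW)=0$ and $v(\cW)^2=-2$. Suppose that $\cW$ is unstable, with maximal destabilizing subsheaf $F_1$ and quotient $F_2$. Then $\Hom(F_1,F_2)=0$, so Mukai's Lemma \cite[Lemma 2.7]{HMS} gives $\Ext^1(F_i,F_i)=0$. Hence $v(F_i)^2\leq-2$. In the identity
$$\sum_{i=1}^2\frac{v(F_i)^2}{\rk F_i}-\frac{v(\cW)^2}{\rk\cW}=\sum_{i=1}^2\frac{c_1(F_i)^2}{\rk F_i}-\frac{c_1(\cW)^2}{\rk\cW},$$
the left side is negative. The right side is nonnegative because $\Xh$ has Picard rank one, which is a contradiction. Tensor powers of $\cW$ are then $\mu$-semistable too, as one checks on a finite cover trivializing the Brauer class.

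For $x\in X$, the bundle $\mathcal E_x=\Phi(\cO_x)$ has trivial determinant and isotropic Mukai vector, so $v(\mathcal E_x)=(2,0,0)$. From $\chi(\cW,\mathcal E_x)=\chi(\cO_X,\cO_x)=1$ we get $v(\cW)=(k+2,c_1(\cW),\frac12)$. Thus $c_1(\cW)^2=k$, and the slope of $\cW$ is nonzero. The wedge product gives a nonzero map $\bigwedge^2\cW\to V\otimes\cO_{\Xh}$, so the slope is negative.
\end{proof}

Let $\pi:\PP\to\Xh$ be the $\PP^{k+1}$-bundle of lines in $\cW$. By Lemma \ref{geometry} and its proof, taking zero schemes defines a bijection from $\PP$ onto the smooth variety $\Sigma_{k+2}$, hence an isomorphism. The universal zero scheme $\mathcal Z\subseteq X\times\PP$ has the resolution
$$0\to\cO(-2)\to\mathcal E(-1)\to L\otimes I_{\mathcal Z}\to0,$$
where we omit pullbacks. Pushing forward to $\PP$ gives exact sequences of vector bundles
$$0\to\cO(-2)\to\cW(-1)\to\cG\to0,\qquad0\to\cG\to V\otimes\cO\to L^{[k+2]}\to\cO(-2)\to0 .$$
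Set $\cV:=(V\otimes\cO)/\cG$, which has rank $k+1$. Taking determinants,
\begin{equation}\label{det}
N_{k+2}|_{\PP}\simeq\det\cV\otimes\cO(-2)\simeq\det\cW^{\vee}\otimes\cO(k-2).
\end{equation}

\begin{lem}\label{vanishing}
We have $\HH^{j-1}(\PP,N_{k+2}\otimes\bigwedge^j\cV^{\vee})=0$ for $1\leq j\leq k+1$.
\end{lem}
\begin{proof}
Put $\ell=k+1-j$. By \eqref{det}, the group in question is $\HH^{k-\ell}\big((\bigwedge^\ell\cV)(-2)\big)$. Resolving $\bigwedge^\ell\cV$ by \eqref{wedge}, it is enough to prove
$$\HH^a\big(\PP,(\Sym^i\cG)(-2)\big)=0\quad\text{for $i\geq0$ and $a\leq k$.}$$
Consider the exact sequence
$$0\to(\Sym^{i-1}\cW)(-i-3)\to(\Sym^i\cW)(-i-2)\to(\Sym^i\cG)(-2)\to0 .$$
The first two terms have no direct images under $\pi$ other than $\mathrm{R}^{k+1}\pi_*$. So the desired group vanishes for $a<k$, and for $a=k$ it embeds in
$$\HH^{k+1}\big(\PP,(\Sym^{i-1}\cW)(-i-3)\big)=\HH^0\big(\Xh,\Sym^{i-1}\cW\otimes\Sym^{i+1-k}\cW\otimes\det\cW\big).$$
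The last bundle is zero or a direct summand of $\cW^{\otimes(2i+2)}$, and has no sections by Lemma \ref{stable}.
\end{proof}

\begin{prop}\label{singular}
Let $C\in|L|$ be any curve, possibly singular, with $\dim C^1_{k+2}=2$. Then the map $K_{m-2,2}\to\HH^0(C^1_m,N_m)$ is injective for all $k+2\leq m\leq g-1$.
\end{prop}
\begin{proof}
The scheme $C^1_{k+2}\subseteq\PP$ is the zero scheme of the section of $\cV$ given by the equation of $C$. It has codimension $k+1$, so its ideal is resolved by the Koszul complex of this section. Lemma \ref{vanishing} then shows that
$$\HH^0(\Sigma_{k+2},N_{k+2})\to\HH^0(C^1_{k+2},N_{k+2})$$
is injective. The map $\theta_{k+2}$ is injective as well, by Proposition \ref{smooth}. This settles the case $m=k+2$.

Assume the statement for $m$, and let $c\in K_{m-1,2}$ be such that $\theta_{m+1}(c)$ vanishes on $C^1_{m+1}$. For all but finitely many $x\in C$, the open subset $\{Z:x\notin Z\}$ of $C^1_m$ contains every associated point. For such $x$, Lemma \ref{theta} shows that $\theta_m(\iota_xc)$ vanishes on the scheme $C^1_m$, so $\iota_xc=0$ by induction. These points span $\Vb^{\vee}$, and \eqref{socle} gives $c=0$.
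\end{proof}

We can now prove the result stated in the introduction.

\begin{thm}
The map $\theta_m:K_{m-2,2}\to\HH^0(\Sigma_m,N_m)$ is an isomorphism for $k+2\leq m\leq g-1$. The bundle $\mathcal A:=\Sym^{k-2}\cW^{\vee}\otimes\det\cW^{\vee}$ on $\Xh$ satisfies
$$\HH^0(\mathcal A)\simeq K_{k-1,1}^{\vee},\qquad\HH^1(\mathcal A)=\HH^2(\mathcal A)=0 .$$
\end{thm}
\begin{proof}
Injectivity of $\theta_m$ follows from Proposition \ref{smooth}. Let $f\in\HH^0(\Sigma_m,N_m)$, and let $\rho:\cT_m\to|L|$ be the projection. By Proposition \ref{smooth} and generic base change, the map
$$\theta_m:K_{m-2,2}\otimes\cO_{|L|}\to\rho_*N_m$$
is an isomorphism over a dense open set. So there is a rational function $c$ on $|L|$, with values in $K_{m-2,2}$, such that $\theta_m(c)$ is the pullback of $f$.

Suppose $c$ has a pole of order $a>0$ along a prime divisor in $|L|$. Let $[C]$ be a general point of this divisor and $t$ a local equation for it. Then $c_0:=t^ac$ is regular and nonzero at $[C]$. Since $\cT_m$ is integral, the equality $\theta_m(c_0)=t^af$ holds over a neighbourhood of $[C]$. Hence $\theta_m(c_0([C]))$ vanishes on the fibre $C^1_m$. But $\dim C^1_{k+2}=2$ by Lemma \ref{geometry}, so this contradicts Proposition \ref{singular}.

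Thus $c$ is regular on the projective space $|L|$, and hence constant. As $\cT_m$ surjects onto the reduced scheme $\Sigma_m$, we conclude that $f=\theta_m(c)$.

By \eqref{det} we have $\pi_*N_{k+2}=\mathcal A$, so $\HH^0(\mathcal A)\simeq K_{k,2}\simeq K_{k-1,1}^{\vee}$. Serre duality and Lemma \ref{stable} give $\HH^2(\mathcal A)=0$. To see that $\HH^1(\mathcal A)=0$, we compare $\chi(\mathcal A)$ with $\dim K_{k-1,1}$. For a class $F$ of rank $n$ with $c_1(F)=0$, the splitting principle gives
$$\frac{\ch_2(\Sym^qF)}{\rk\Sym^qF}=\frac{q(q+n)}{n(n+1)}\ch_2(F).$$
Apply this with $n=k+2$ and $q=k-2$ to the rational twist of $\cW^\vee$ with $c_1=0$, which has $\ch_2=\frac1n-n$. Since $c_1(\mathcal A)/\rk\mathcal A=-\frac{2k}{k+2}c_1(\cW)$, Riemann--Roch yields
$$\chi(\mathcal A)=\binom{2k-1}{k-2}\left(2+\frac{2k^3-2k(k-2)(k+1)}{(k+2)^2}\right)=\frac{4(k+1)}{k+2}\binom{2k-1}{k-2}.$$
On the other hand, $K_{k-1,1}$ is the only nonzero Koszul group with $p+q=k$. Its dimension is therefore the absolute value of the coefficient of $t^k$ in
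$$\big(1+(2k-1)t+(2k-1)t^2+t^3\big)(1-t)^{2k-1},$$
the numerator of the Hilbert series of $X$. This is the same number.
\end{proof}

\end{document}
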